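\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\title{\textbf{Bertrand's problem for anisotropic central forces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study attractive central forces, with intensity depending on the direction as well as on the distance, for which all slow motions near the center are periodic. For a regular center they correspond exactly to the odd functions whose Hessian has rank at most one. For an analytic power-law center the only further solutions are Jacobi's inverse square forces. The same odd functions produce isochronous potentials in $\R^n$, including non-separable ones.
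\end{abstract}

\section{Introduction and main results}

Bertrand's theorem \cite{Bertrand} singles out the laws of Hooke and Newton as the only attractions under which a body launched slowly enough always describes a closed curve. Two things are assumed about the force: it points to a fixed center, and its intensity depends only on the distance. The first assumption is equivalent to the law of areas. The second makes the problem integrable, and the usual proofs and extensions rest on it \cite{Albouy,FS,ZKF}. In particular, Ortega and Rojas \cite{OR} deduce the theorem from Urabe's description \cite{Urabe61} of the isochronous potentials with one degree of freedom.

Here we remove the second assumption. We consider
\begin{equation}\label{central}
\ddot q=-\phi(q)\,q,\qquad q\in\R^n,\quad 0<|q|<r_0,\quad n\ge2,
\end{equation}
with $\phi$ positive and $C^1$. In general there is no energy integral and there are no circular motions. We say that $\phi$ has the \emph{Bertrand property} if, for some $\eps>0$, every solution with initial conditions satisfying
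\begin{equation}\label{slow}
0<|q|<\eps,\qquad |\dot q|^2<\eps\,\phi(q)|q|^2,\qquad q\wedge\dot q\ne0
\end{equation}
stays in the domain of $\phi$ and is periodic. We call these solutions \emph{slow}.

Some anisotropic examples are known. Jacobi's forces $\phi=|q|^{-3}f(q/|q|)$ have closed orbits for suitable $f$, and Darboux discussed them in connection with Bertrand's question; see \cite{AlbProj,AS,AZ}. Darboux \cite{Darboux} and Halphen \cite{Halphen} found the law $\phi=(1+m\cdot q)^{-3}$ when they classified the forces with conic orbits. Zampieri and Barone-Netto \cite{ZB,Zampieri} characterized the planar forces $\phi=\phi(q_1)$ with a stable origin, and for these all small motions are periodic. We know of no earlier classification for general $\phi$. It turns out that there are many more solutions.

Call $\phi$ \emph{regular} if it has bounded continuous third derivatives in a punctured neighborhood of the origin and a positive limit at the origin. Every positive $C^3$ function on a ball is regular. Rescaling time, we assume $\phi(0)=1$. Define
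\begin{equation}\label{urabe}
k(q)=\Big(2\int_0^1\phi(\xi q)\,\xi\,d\xi\Big)^{1/2},\qquad z=k(q)\,q .
\end{equation}
Then $\frac12|z|^2$ is the work needed to move radially from $0$ to $q$, so $z$ is Urabe's coordinate on each line through the center. The map $q\mapsto z$ is a diffeomorphism onto a star-shaped domain. On this domain there is a unique $U$ with
\[
U(0)=0,\qquad z\cdot\nabla U(z)=\mu(z):=1-k(q(z)),
\]
namely $U(z)=\int_0^1\mu(\xi z)\,d\xi/\xi$. We call it the \emph{Urabe function} of $\phi$. It is as smooth as $\phi$, and we write $A=D^2U$ for its Hessian. Since $\phi\,|q|\,d|q|=|z|\,d|z|$ along rays, the force is recovered by
\begin{equation}\label{force}
q=\frac{z}{1-z\cdot\nabla U(z)},\qquad
\phi(q)=\frac{(1-z\cdot\nabla U(z))^3}{1+z\cdot A(z)z}.
\end{equation}
Every smooth germ $U$ with $U(0)=0$ arises in this way.

\begin{thm}\label{regular}
For a regular $\phi$ the following are equivalent.
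\begin{enumerate}
\item[(i)] $\phi$ has the Bertrand property.
\item[(ii)] Near the origin, $U$ is odd and $\rank D^2U\le1$.
\item[(iii)] All solutions of \eqref{central} starting near the equilibrium $q=\dot q=0$ are periodic.
\end{enumerate}
\end{thm}

In the plane, (ii) says that the graph of $U$ is a centrally symmetric developable surface. Hooke's law is $U=0$, the law of Darboux and Halphen corresponds to linear $U$, and the forces of \cite{ZB,Zampieri} to $U=U(z_1)$. To obtain new ones, take smooth even curves $\ell,m:\R\to\R^n$ with $\ell_1=1$ and $m'=m_1'\ell$. Solve $\sigma=\ell(\sigma)\cdot z$ for $\sigma(z)$ near $z=0$ and put
\begin{equation}\label{family}
U(z)=m(\sigma)\cdot z-\int_0^\sigma\xi\,m_1'(\xi)\,d\xi .
\end{equation}
Then $\nabla U=m(\sigma)$ and (ii) holds. This family depends on $n$ arbitrary even functions $m_1,\ell_2,\dots,\ell_n$. On the whole space only one of them survives.

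\begin{cor}\label{global}
Let $\phi\in C^3(\R^n)$ be positive. All solutions of $\ddot q=-\phi(q)q$ are periodic if and only if $U$ is defined on $\R^n$ and is an odd function of a single linear coordinate. In that case $\phi$ depends only on that coordinate.
\end{cor}

Next we allow the center to be singular or degenerate, with any exponent and any positive analytic angular profile.

\begin{thm}\label{main}
Let $\phi(r\omega)=r^\alpha\psi(r,\omega)$, where $\alpha\in\R$ and $\psi$ is positive and real analytic on $[0,r_0]\times\mathbb S^{n-1}$. Then $\phi$ has the Bertrand property if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\phi(r\omega)=r^{-3}f(\omega)$, and the integral of $f(\omega)\omega$ over every great circle vanishes. For $n\ge3$ this means that $f$ is even.
\item[(b)] $\alpha=0$, $\phi$ is regular, and near the origin $\phi/\phi(0)$ is given by \eqref{force} with $U$ odd and $\rank D^2U\le1$.
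\end{enumerate}
\end{thm}

The isotropic members of (a) and (b) are the laws of Newton and Hooke. Unlike the isotropic theorem, Theorem~\ref{main} needs an assumption on the behavior of the force at the center. We do not know whether it can be removed.

Condition (ii) also has a consequence for conservative forces that are not central.

\begin{thm}\label{iso}
Let $U$ be an odd $C^3$ function near $0\in\R^n$ with $\nabla U(0)=0$ and $\rank D^2U\le1$. Define $V$ by
\[
V\big(z+\nabla U(z)\big)=\tfrac12|z|^2 .
\]
Then all small solutions of $\ddot x=-\nabla V(x)$ are $2\pi$-periodic. For $n=2$ there are analytic potentials of this type for which every first integral of degree at most two in the velocities is a function of the energy.
\end{thm}

For $n=1$ this is Urabe's formula. The families of closed-orbit potentials with arbitrary functions that we know from the literature come from separation of variables \cite{Gonera,OP}, which the last statement excludes. Theorem~\ref{iso} is a construction and not a classification.

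Section~\ref{sec:2} writes \eqref{central} in Urabe's coordinates and isolates the mechanism that closes the orbits. Section~\ref{sec:3} proves Theorem~\ref{regular}, Corollary~\ref{global} and Theorem~\ref{iso}. Section~\ref{sec:4} proves Theorem~\ref{main}.

\section{Urabe's coordinates for a central force}\label{sec:2}

Every motion lies in a plane through the origin, which we identify with $\C$. If the angular momentum $L$ is positive, Clairaut's variable $\rho=1/|q|$ satisfies
\begin{equation}\label{clairaut}
\rho''+\rho=\lambda F(\rho,\theta),\qquad F=\rho^{-3}\phi(\rho^{-1}e^{i\theta}),\quad\lambda=L^{-2},
\end{equation}
as a function of the polar angle $\theta$. Let $G$ be a primitive of $F$ in $\rho$, periodic in $\theta$.

\begin{lema}\label{inv}
(a) If $\phi$ has the Bertrand property, then in each plane there is an integer $N\ge1$ such that $\rho$ is $2\pi N$-periodic for all slow solutions with $L>0$.

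(b) On an open set of initial data and parameters $\lambda$ giving $2\pi N$-periodic solutions of \eqref{clairaut}, the integrals over $N$ turns
\[
\mathcal A=\oint\Big(\frac{\rho'^2-\rho^2}{2}+\lambda G\Big)d\theta,\qquad \oint G\,d\theta,\qquad T=\oint\phi\,dt
\]
are locally functions of $\lambda$ alone.
\end{lema}

\begin{proof}
The slow orbits with $L>0$ fill a connected open set in the space of $(\theta\bmod2\pi,\rho,\rho',\lambda)$. Advancing $\theta$ by $2\pi$ is a pointwise periodic homeomorphism of this set. By Montgomery's theorem \cite{Montgomery}, a pointwise periodic homeomorphism of a connected manifold has finite order. This gives (a).

Periodic solutions are critical points of the action, so $d\mathcal A=(\oint G\,d\theta)\,d\lambda$. Hence $\mathcal A$ and $\oint G\,d\theta$ depend locally only on $\lambda$. So does $\oint(\rho^2-\rho'^2)d\theta=\lambda\oint\rho F\,d\theta=T/L$.
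\end{proof}

The next lemma is due to Urabe \cite{Urabe62}; see also \cite[Section 2]{OR}.

\begin{lema}\label{abel}
If $h$ is continuous on $(-c_0,c_0)$ and $\int_0^{2\pi}h(c\sin\chi)\,d\chi=0$ for $0<c<c_0$, then $h$ is odd.
\end{lema}

Now let $\phi$ be regular. Along a solution, the antisymmetric matrix $\LL$ defined by $\LL w=(q\cdot w)\dot q-(\dot q\cdot w)q$ is constant. For linear $U$, the following change of variables is Appell's projective transformation (see \cite{AlbProj}).

\begin{lema}\label{change}
Put $v=\dot q+\LL\nabla U(z)$ and define a time $s$ by $\phi\,dt=(1-\mu)\,ds$. Then $z\wedge v=q\wedge\dot q$, and $\zeta=v+iz\in\C^n$ satisfies
\begin{equation}\label{zeta}
\zeta_s=i\zeta+\LL A(z)\,\zeta+(\LL A(z))^2z .
\end{equation}
\end{lema}

\begin{proof}
With $m=\nabla U(z)$ we have $1+m\cdot q=1/k$ and $v=\dot q/k-(m\cdot\dot q)q$. This gives $z\wedge v=q\wedge\dot q$. From $\dot v=-\phi q+\LL A\dot z$ we get $v_s=-z+\LL Az_s$. Differentiating $z=q/(1+m\cdot q)$ gives $\dot z=k^2v-(Az\cdot\dot z)z$. By \eqref{force} this is
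\[
z_s+(Az\cdot z_s)z=(1+Az\cdot z)v .
\]
The scalar product with $Az$ shows that $Az\cdot z_s=Az\cdot v$. Hence $z_s=v+\LL Az$, and \eqref{zeta} follows.
\end{proof}

\begin{prop}\label{closing}
Let $U$ be odd near $0\in\R^n$, with Lipschitz Hessian $A$ of rank at most one. Let $\mathcal B$ be a linear map from real symmetric matrices to complex matrices such that $\ell^T\mathcal B(\ell\ell^T)=0$ for all $\ell\in\R^n$. Then every small solution of
\[
\zeta_s=i\zeta+\mathcal B(A(z))\,\zeta,\qquad z=\operatorname{Im}\zeta,
\]
is $2\pi$-periodic and satisfies $\int_0^{2\pi}A(z)\,ds=0$. The required smallness is uniform for bounded $\mathcal B$.
\end{prop}

\begin{proof}
Let $U$ be defined on the ball $B_R$. We use \cite[Lemma 2]{HN}: if the Hessian of a $C^2$ function has rank at most one, then through each point where it is non-zero passes a hyperplane section of the domain on which the gradient is constant and the Hessian is non-zero. Call these sections leaves. A leaf is parallel to $\ker A$ at each of its points, so different leaves are disjoint.

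Fix $\delta\ll R$ and consider the leaves meeting $B_\delta$. If there are none, then $A=0$ on $B_\delta$ and we are done. Otherwise disjointness makes them almost parallel. After a rotation each has an equation $\ell\cdot z=\sigma$ with $\ell_1=1$, $|\ell-e_1|=O(\delta/R)$ and $\sigma=O(\delta)$. They are disjoint graphs over the ball of radius $R/2$ in $e_1^\perp$, so any two satisfy $|\ell-\tilde\ell|\le2|\sigma-\tilde\sigma|/R$. As $U$ is odd, $\ell$ is an even function of $\sigma$. Extend it to an even Lipschitz function on $\R$ with $\ell_1=1$.

For small $z$ the equation $\sigma=\ell(\sigma)\cdot z$ defines a Lipschitz function $\sigma(z)$, which is constant on the segment from $z$ to $\sigma(z)e_1$. Either this segment lies in a leaf or $A$ vanishes on it. In both cases
\begin{equation}\label{leaves}
\nabla U(z)=\nabla U(\sigma e_1),\qquad A(z)=U_{11}(z)\,\ell(\sigma)\ell(\sigma)^T .
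\end{equation}
Since $A(0)=0$, we also have $A=0$ where $\sigma=0$. The function $\gamma(\sigma)=U_{11}(\sigma e_1)$ is odd.

A solution with small initial value stays small on $|s|\le 10\pi$. Along it put $w=\ell(\sigma)\cdot\zeta=b+i\sigma$. The assumption on $\mathcal B$ gives $\ell\cdot\zeta_s=iw$, so $w_s=iw+O(|\zeta||\sigma_s|)$ almost everywhere. Therefore
\[
\sigma_s=(1+O(|\zeta|))\,b,\qquad w_s=iw+O(|\zeta||b|).
\]
If $w$ vanishes somewhere, it vanishes identically. Then $A=0$ along the solution and the conclusion holds. Otherwise $\arg w$ increases at a rate close to $1$.

Let $s_0<s_1$ be consecutive zeros of $b$. On $[s_0,s_1]$ the function $\sigma$ is strictly monotone and changes sign. Differentiating the first identity in \eqref{leaves} and using $\ell\cdot z_s=b$ gives $U_{11}(z)\,b=\gamma(\sigma)\sigma_s$. So $\eta=e^{-is}\zeta$ satisfies
\[
\frac{d\eta}{d\sigma}=\frac{\gamma(\sigma)}{b}\,\mathcal B(\ell\ell^T)\,\eta,\qquad b=\pm\sqrt{|\ell(\sigma)\cdot\eta|^2-\sigma^2},
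\]
with a fixed sign. The right-hand side is odd in $\sigma$ and locally Lipschitz in $\eta$ where $b\ne0$. By uniqueness, $\eta$ and $b$ are even functions of $\sigma$.

As $b$ vanishes only at the end points, $\sigma(s_1)=-\sigma(s_0)$. Thus $\eta(s_1)=\eta(s_0)$ and $w(s_1)=-w(s_0)$, which forces $e^{i(s_1-s_0)}=-1$. Since $s_1-s_0$ is close to $\pi$, it equals $\pi$, and $\zeta(s_1)=-\zeta(s_0)$. Moreover $\int_{s_0}^{s_1}A\,ds=\int\gamma\,\ell\ell^Tb^{-1}d\sigma=0$. The same argument on the next interval completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{regular} and~\ref{iso}}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{regular}]
Clearly (iii) implies (i). If (ii) holds, then $A\LL A=0$ because $\LL$ is antisymmetric. So (iii) follows from Lemma~\ref{change} and Proposition~\ref{closing} with $\mathcal B(A)=\LL A$.

Assume (i), first with $n=2$. We expand $T$ for orbits close to a line through the origin, which we take as the first axis. Here $\LL(w_1,w_2)=L(-w_2,w_1)$ and $(\LL A)^2=-L^2D\,I$, where $D=\det A$. Since $z\wedge v=L$, we can write
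\[
\zeta=Re^{i\chi}\big(1,\;L(\tau-iR^{-2})\big)
\]
with $R>0$ and $\chi,\tau$ real. Then $z=(R\sin\chi,\,Ly)$ with $y=\tau R\sin\chi-R^{-1}\cos\chi$, and \eqref{zeta} becomes
\begin{equation}\label{polar}
\begin{aligned}
\chi_s&=1+L^2(U_{22}R^{-2}+D\sin^2\chi),\\
(\log R)_s&=-LU_{12}-L^2(U_{22}\tau+D\sin\chi\cos\chi),\\
\tau_s&=U_{11}+2LU_{12}\tau+O(L^2).
\end{aligned}
\end{equation}
Use $\chi$ as the independent variable and take $R=c$, $\tau=0$ at $\chi=0$. Let $c$ range over a compact interval of small positive numbers and let $L>0$ be small. These solutions are slow, since $\dot q=O(L)$ at $\chi=\pi/2$. In $N$ turns $z_1$ vanishes $2N$ times, so $\chi$ increases by $2\pi N$. By Lemma~\ref{inv},
\[
T=\int_{-\pi N}^{\pi N}\frac{1-\mu(z)}{\chi_s}\,d\chi
\]
does not depend on $c$.

Letting $L\to0$, we see that $\int\mu(c\sin\chi,0)\,d\chi$ is constant. The constant is zero because $\mu(0)=0$. By Lemma~\ref{abel}, $\mu$ is odd on the line. The line was arbitrary, so $U$ is odd.

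We now go to second order. Let $u_j(x)$ and $\mu_j(x)$ be the $j$-th derivatives of $U$ and $\mu$ with respect to $z_2$ at $(x,0)$. Then $\mu_j=ju_j+xu_j'$. These functions are odd for $j=0,2$ and even for $j=1$. Below, they and $D$ are evaluated on the axis at $x=c\sin\chi$, and $p=c\cos\chi=dx/d\chi$. We have
\[
\log(R/c)=LR_1+L^2R_2+o(L^2),\quad \tau=\tau_0+L\tau_1+o(L),\quad y=y_0+Ly_1+o(L).
\]
These expansions, and that of $T$ below, follow by dominated convergence, since the third derivatives of $U$ are bounded and are continuous off the origin. By \eqref{polar},
\begin{gather*}
y_0=\tau_0x-p/c^2,\qquad y_1=(\tau_1+\tau_0R_1)x+R_1p/c^2,\\
\partial_\chi\tau_0=u_0'',\qquad \partial_\chi\tau_1=u_0'''xR_1+u_1''y_0+2u_1'\tau_0,\\
\partial_\chi R_1=-u_1',\qquad \partial_\chi R_2=-u_1''xR_1-u_2'y_0-u_2\tau_0-D\sin\chi\cos\chi .
\end{gather*}
Thus $\tau_0$ and $R_1$ are even in $\chi$. The odd parts of $\tau_1$ and $R_2$ are $-u_1'/c^2$ and $u_2/c^2$.

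The coefficient of $L$ in $\mu/\chi_s$ is $\mu_0'xR_1+\mu_1y_0$. Its even part $-\mu_1p/c^2$ has integral zero. The coefficient of $L^2$ is
\[
\mu_0'x\big(R_2+\tfrac12R_1^2\big)+\tfrac12\mu_0''x^2R_1^2+\mu_1y_1+\mu_1'xR_1y_0+\tfrac12\mu_2y_0^2-\mu_0\big(u_2/c^2+D\sin^2\chi\big).
\]
Its even part, multiplied by $c^2$, is
\[
x^2u_0''u_2-xu_1'(u_1+xu_1')+R_1\,p\,(xu_1-x^2u_1')'-\tau_0\,p\,(x^2u_2)' .
\]
Integration by parts replaces the last two terms by $u_1'(xu_1-x^2u_1')+x^2u_0''u_2$. The sum then becomes $2x^2(u_0''u_2-u_1'^2)=2x^2D$. Adding the contribution of $1/\chi_s$, we obtain
\begin{equation}\label{T}
T=2\pi N-3L^2\int_{-\pi N}^{\pi N}D(c\sin\chi,0)\sin^2\chi\,d\chi+o(L^2).
\end{equation}
The integral is independent of $c$, and it vanishes because $D(0)=0$. Lemma~\ref{abel}, applied to the even function $x^2D(x,0)$, gives $D=0$. This proves (ii) in the plane.

For $n\ge3$, apply this result in every plane through the origin. The admissible range of $c$ is the same for all planes. So $U$ is odd near the origin, and $(Az\cdot z)(Aw\cdot w)=(Az\cdot w)^2$ for all $w$. Hence at each point either $\rank A\le1$ or $Az=0$. On the open set where $\rank A\ge2$, differentiating $Az=0$ gives $(z\cdot\nabla)A=-A$. If $z$ belonged to this set, the identity $A(\xi z)=A(z)/\xi$ would continue to all $\xi\in(0,1]$. This is impossible because $A$ is bounded.
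\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
Suppose that all solutions are periodic. Radial motions are bounded, so $|z|\to\infty$ along every ray and $U$ is defined on $\R^n$. The proofs of Lemma~\ref{inv} and of \eqref{T} now apply to all amplitudes $c$, so (ii) holds on $\R^n$. The leaves are disjoint hyperplanes and hence parallel. After a rotation, $U=u(z_1)+m\cdot z$ with $m\perp e_1$. The inequality $\mu<1$ forces $m=0$. By \eqref{force}, $\phi$ depends only on $q_1$.

Conversely, if $U=u(z_1)$ is odd, the proof of Proposition~\ref{closing} applies with $\ell=e_1$ and needs no smallness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Put $x=z+\nabla U(z)$ and $\zeta=\dot x+iz$. Since $\nabla V=(I+A)^{-1}z$, the equation of motion is $\dot\zeta=i(I+A)^{-1}\zeta$. As $\rank A\le1$, the time change $dt=(1+\tr A)\,ds$ turns it into
\[
\zeta_s=i\zeta+i\big((\tr A)I-A\big)\zeta .
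\]
Proposition~\ref{closing} applies, and the period in $t$ is $\int_0^{2\pi}(1+\tr A)\,ds=2\pi$.

For the last statement, take $\ell=(1,-\sigma^2)$ and $m=(\sigma^4,-\frac23\sigma^6)$ in \eqref{family}. Then
\[
V=\tfrac12|x|^2-x_1^5+\tfrac{14}3x_1^6x_2+O(|x|^8).
\]
The even and odd parts in $\dot x$ of a first integral are conserved separately, and a linear integral can be squared. So it suffices to consider integrals $\frac12K(x)\dot x\cdot\dot x+W(x)$. Conservation means that $K\nabla V=\nabla W$ and that $K$ is a Killing tensor:
\[
K=K_0+b\otimes x^\perp+x^\perp\otimes b+c\,x^\perp\otimes x^\perp,\qquad x^\perp=(-x_2,x_1),
\]
with $K_0,b,c$ constant. In $\operatorname{curl}(K\nabla V)=0$, the terms of degree one give $b=0$, and those of degree three show that $K_0$ is diagonal. Subtracting a multiple of the energy, we may assume $K_0=\beta\,e_2\otimes e_2$. The terms of degree five are then $28\beta x_1^5+35c\,x_1^4x_2$. Hence $K=0$.
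\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:4}

We start with sufficiency. Case (b) is Theorem~\ref{regular}. In case (a), equation \eqref{clairaut} is $\rho''+\rho=\lambda f(\theta)$, where $f$ has no first harmonics. All its solutions are $2\pi$-periodic. Slow data $(\rho_0,\rho_0')$, given at $\theta=0$ say, satisfy $\rho_0^2+\rho_0'^2<\eps\lambda\rho_0\max f$. If $\eps$ is small, then for $|\theta|\le\pi$
\[
\rho(\theta)\ge\rho_0+(\lambda\min f-\rho_0)(1-\cos\theta)-|\rho_0'\sin\theta|\ge\rho_0/2 .
\]
So the orbit stays in the domain and is closed. For $n\ge3$, apply Funk's theorem (an even continuous function with zero integral on all great circles vanishes) to the even part of $f(\omega)\omega$. It shows that the condition in (a) holds exactly when $f$ is even.

From now on assume the Bertrand property and fix a plane through the origin. Put $a=-3-\alpha$ and $f(\theta)=\psi(0,e^{i\theta})$, so that $F=\rho^a\psi(1/\rho,e^{i\theta})$. If $a\ge1$, then $\rho''>0$ throughout the domain for large $\lambda$, which excludes periodic solutions. Hence $a<1$.

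Let $s>0$ now denote a small scale parameter. Taking $\lambda=s^{a-1}$ and replacing $\rho$ by $\rho/s$ gives
\begin{equation}\label{scaled}
\rho''+\rho=\rho^a\psi(s/\rho,e^{i\theta}),\qquad\rho>s/r_0 .
\end{equation}
The limit equation is
\begin{equation}\label{hom}
\rho''+\rho=f(\theta)\rho^a,\qquad\rho>0 .
\end{equation}
Condition \eqref{slow} becomes $\rho>s/\eps$ and $\rho^2+\rho'^2<\eps\rho^{a+1}\psi$. So there is a fixed open disc $\mathcal D$ of data at $\theta=0$ whose solutions of \eqref{scaled} are $2\pi N$-periodic for all small $s$.

\begin{claim}\label{c1}
The set of data whose solution of \eqref{hom} stays positive on $[0,2\pi N]$ has a component $\Omega$ consisting of $2\pi N$-periodic solutions. If $a\le-1$, it is the whole half-plane. For data in a compact subset of $\Omega$ and small $s$, the solutions of \eqref{scaled} are also $2\pi N$-periodic.
\end{claim}

Suppose first that $b=-1-a\ge0$. Put $H=\rho'^2+\rho^2+\rho^{-b}$, with $|\log\rho|$ in place of $\rho^{-b}$ if $b=0$. After adding a constant, the energy of \eqref{hom} is comparable to $H$, and its derivative is $O(H)$. Hence all solutions are global, and $H$ changes by at most a fixed factor on $[0,2\pi N]$. By continuity, the solutions of \eqref{hom} starting in $\mathcal D$ are periodic.

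Suppose now that $|a|<1$. Send $(\theta_0,\rho_0)$ to the data at $\theta=0$ of the solution of \eqref{scaled} with $\rho(\theta_0)=\rho_0$ and $\rho'(\theta_0)=0$. The flow preserves area, so this map has Jacobian $|\rho''(\theta_0)|\le C\rho_0^a$ for $\rho_0\le1$. Hence the data in $\mathcal D$ with $\min\rho<\delta$ have measure at most $C\delta^{a+1}$, uniformly in $s$. Fix $\delta$ so that this is less than $|\mathcal D|/2$. Then a set of data of positive measure satisfies $\min\rho\ge\delta$ for infinitely many $s=1/j$. These data give periodic solutions of \eqref{hom}.

In both cases the Poincar\'e map over $[0,2\pi N]$ is analytic, so it is the identity on a component $\Omega$ of its domain that meets $\mathcal D$. A compact subset of $\Omega$ lies in a connected, relatively compact open subset of $\Omega$ that meets $\mathcal D$. For small $s$ the Poincar\'e map of \eqref{scaled} is analytic there, and so it is also the identity. This proves the claim.

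\medskip
If $\rho$ solves \eqref{hom}, then $\lambda^{1/(1-a)}\rho$ solves the same equation with $\lambda f$ in place of $f$. So Lemma~\ref{inv}(b) gives
\begin{equation}\label{const}
\int_0^{2\pi N}f\rho^{a+1}d\theta=c_0\quad\text{on }\Omega,
\end{equation}
with $\log\rho$ in place of $\rho^{a+1}$ if $a=-1$.

\begin{claim}
If $a\le-1$, then $a=-3$ and $f$ is constant.
\end{claim}

Integrate \eqref{const} over the set $K_M=\{H\le M^2\}$, whose area is of order $M^2$ for large $M$. The flow preserves area and carries $K_M$ to sets lying between $K_{M/C}$ and $K_{CM}$. For $b=0$ the left side is then at least $cM^2\log M-CM$, which is impossible. For $b>0$ we find that
\[
M^2\asymp\iint_{K_M}\rho^{-b}\asymp M\int_{M^{-2/b}}^M\rho^{-b}d\rho .
\]
The last expression is of order $M^{2-b}$, $M\log M$ or $M^{3-2/b}$ according as $b<1$, $b=1$ or $b>1$. Hence $b=2$, that is, $a=-3$.

Now \eqref{hom} describes $\ddot q=-f(\theta)q$. By Lemma~\ref{inv} and invariance under dilations, all solutions with $L>0$ close after $N$ turns and have the same value of $\oint f\,dt$. Take $q=(x,Ly)$ with $x(0)=\dot y(0)=1$ and $\dot x(0)=y(0)=0$, and let $L\to0$. By Sturm comparison the periods are bounded, and $x,y$ are bounded in $C^2$.

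Put $f_+=f(0)$ and $f_-=f(\pi)$. Where $\pm x>0$ we have $(f-f_\pm)x=O(L)$, and so
\begin{equation}\label{en}
\dot x^2+f_\pm x^2=f_++O(L).
\end{equation}
In the limit, between consecutive zeros of $x$, both $x$ and $y$ solve $\ddot\xi+f_\pm\xi=0$. Moreover $x$ is even and $y$ is odd about the midpoint of each such interval. In particular $\oint f\,dt=\pi N(\sqrt{f_+}+\sqrt{f_-})$. The axis is arbitrary, so $\sqrt{f(\theta)}+\sqrt{f(\theta+\pi)}$ is constant.

Next, $d(\dot q_1\dot q_2+fq_1q_2)=q_1q_2\,df$ along solutions. Therefore
\[
\oint y^2f'(\theta)\cot\theta\,d\theta=0 .
\]
Fix $\delta>0$. On $|x|>\delta|y|$ the integrand equals $f'(\theta)\,xy\,(x^2+L^2y^2)^{-1}dt$. By the parity just noted, this part of the integral tends to zero. The remaining part is $|\cot\theta|\le\delta/L$. Since $x\dot y-\dot xy=1$, the function $y^2$ is uniformly Lipschitz there with respect to $x/y=L\cot\theta$. At $x=0$ it equals $\dot x^{-2}=1/f_++O(L)$, by \eqref{en}. So this part equals
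\[
\frac N{f_+}\int_{\{0<\theta<2\pi,\ |\cot\theta|\le\delta/L\}}f'\cot\theta\,d\theta+O(\delta+L|\log L|).
\]
Letting $L\to0$ and then $\delta\to0$, and varying the axis, we get $\mathrm{p.v.}\int_0^{2\pi}f'(\theta_0+\theta)\cot\theta\,d\theta=0$ for every $\theta_0$.

This operator multiplies $e^{2ij\theta}$ by $2\pi i\operatorname{sign}j$. Hence $f(\theta)+f(\theta+\pi)$ is constant. It follows that $\sqrt{f(\theta)}-\sqrt{f(\theta+\pi)}$ has constant square. It is continuous and changes sign under $\theta\mapsto\theta+\pi$, so it vanishes. Thus $f$ is constant.

\begin{claim}
If $a=-3$, then $\phi$ is regular. Hence (b) holds, by Theorem~\ref{regular}.
\end{claim}

By the previous claim, applied in every plane, we may assume $\phi=1+\phi_1+\phi_2+\cdots$. Here $\phi_j$ is positively homogeneous of degree $j$ and analytic off the origin. It suffices to show in each plane that $\phi_1$ is linear and $\phi_2=\frac23\phi_1^2$.

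Let $j\in\{1,2\}$, and if $j=2$ suppose that $\phi_1=0$. For $g\in SL_2(\R)$, let $W_m(g)$ be the Fourier coefficients of $W(\theta)=\phi_j(ge^{i\theta})$, and let $Z(g)$ be the mean of $\phi_{2j}(ge^{i\theta})$.

Consider the force $\phi(sgq)$ and its solution with $L=1$, $\rho(0)=1$, $\rho'(0)=0$. The map $g$ sends it to a solution of \eqref{scaled}, which is periodic for small $s$ by Claim~\ref{c1}. This map preserves both terms of
\[
-\mathcal A=\frac12\oint(\rho^2-\rho'^2)\,d\theta+\oint\!\int_0^{1/\rho}\phi(srge^{i\theta})\,r\,dr\,d\theta .
\]
Indeed, the first is $T/2$, and the second is the integral of the intensity over the enclosed region, counted with multiplicity. The action is constant on a connected family of periodic solutions. So the Taylor coefficients of $\mathcal A$ in $s$ do not depend on $g$.

We have $\rho=1+s^ju+O(s^{j+1})$ with $u''+4u=W$. The contribution of $u$ to $-\mathcal A$ begins with
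\[
s^{2j}\oint\big(2u^2-\tfrac12u'^2-Wu\big)d\theta=-\tfrac12s^{2j}\oint Wu\,d\theta .
\]
In particular, the coefficient of $s^j$ shows that $W_0$ is constant.

The divergence-free linear fields $2q\partial_{\bar q}$ and $2\bar q\partial_q$ define left-invariant complex vector fields $Y_\pm$ on $SL_2(\R)$, and
\[
Y_\pm W_m=(j+2\mp m)W_{m\mp2}.
\]
Put $\Delta=\frac12(Y_+Y_-+Y_-Y_+)$. Then $\Delta W_m=(j^2+2j-m^2)W_m$, and likewise $\Delta Z=\nu Z$ with $\nu=4j(j+1)$. As $W_0$ is constant, it must vanish. Applying powers of $Y_\pm$ gives $W_m=0$ for all even $m$. The coefficient of $s^{2j}$ now shows that
\begin{equation}\label{second}
\frac{Z}{j+1}+\sum_{m\text{ odd}}\frac{p_m}{m^2-4}\quad\text{is constant},\qquad p_m=|W_m|^2=W_mW_{-m}.
\end{equation}
The product rule gives $\Delta p_m=(\mathcal Kp)_m$, where
\[
(\mathcal Kp)_m=2(j^2+2j-m^2)p_m+(j+2-m)^2p_{m-2}+(j+2+m)^2p_{m+2}.
\]
Apply $\Delta^{r+1}(\Delta-\nu)$ to \eqref{second}. It follows that the even, exponentially decaying sequence $d=\mathcal K(\mathcal K-\nu)p$ is orthogonal to $(\mathcal K^T)^r(m^2-4)^{-1}$ for every $r\ge0$. Here
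\[
(\mathcal K^T\beta)_m=2(j^2+2j-m^2)\beta_m+(j-m)^2\beta_{m+2}+(j+m)^2\beta_{m-2}.
\]
The operator $\mathcal K^T$ preserves the even rational functions of $m$ that vanish at infinity and have only simple poles at even integers. It moves the largest pole from $2l$ to $2l+2$. Hence $d$ is orthogonal to $(m^2-4l^2)^{-1}$ for every $l\ge1$. This says that $\sum d_m\cos m\vartheta$ is orthogonal on $(0,\pi)$ to every $\sin2l\vartheta$. By parity it is also orthogonal to every $\sin(2l-1)\vartheta$. Thus $d=0$.

For large $m$, the equation $d=0$ expresses $\mathbf p_m=(p_m,p_{m+2},p_{m+4},p_{m+6})$ as $S_m\mathbf p_{m+2}$. The matrices $S_m$ converge to a matrix with characteristic polynomial $(\xi-1)^4$. Given $\delta>0$, there is therefore a norm in which $\|S_m\|\le1+\delta$ for large $m$. Since $p$ decays exponentially, it has finite support. If $M$ is the largest index with $p_M\ne0$, then
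\[
0=d_{M+4}=(j-M)^2(j-M-2)^2p_M .
\]
As $M$ is positive and odd, $\phi_j$ is linear if $j=1$ and zero if $j=2$.

In particular $\ell=\phi_1/3$ is linear. Put $\tilde\phi(q)=(1+\ell(q))^{-3}\phi\big(q/(1+\ell(q))\big)$. The substitution $\tilde\rho=\rho-s\ell(e^{i\theta})$ turns \eqref{scaled} into the corresponding equation for $\tilde\phi$, so the argument above applies to $\tilde\phi$. Since $\tilde\phi_1=0$, we get $0=\tilde\phi_2=\phi_2-\frac23\phi_1^2$, as required.

\medskip
It remains to treat $|a|<1$. Put $\kappa=1/(1+a)>\frac12$.

\begin{claim}
The number $\kappa$ is an integer.
\end{claim}

Suppose it is not. We first describe the passage of a solution of \eqref{hom} close to $\rho=0$ near an angle $\theta_*$. With $\xi=\tan(\theta-\theta_*)$ and $y=\rho/\cos(\theta-\theta_*)$, the equation reads $y_{\xi\xi}=g(\xi)y^a$, where $g>0$ is analytic. Take $P=y_\xi$ as the independent variable, and put $X=\int_0^\xi g$ and $u=\kappa y^{1/\kappa}$. Then
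\begin{equation}\label{pass}
X_P=h(u):=(u/\kappa)^{\kappa-1},\qquad u_P=P\,\beta(X),\qquad \beta=1/g .
\end{equation}
Fix a small $\delta>0$. For small $X_0$ and small $e>0$, the solution with $(X,u)=(X_0,e)$ at $P=0$ exists on $|P|\le\delta$ and satisfies $u\asymp e+P^2$. Let $\Gamma_\pm(X_0,e)$ be its value at $P=\pm\delta$.

The derivatives $B=\partial_{X_0}X$ and $E=\partial_{X_0}u$ solve $B_P=h'(u)E$, $E_P=P\beta'B$, with $B(0)=1$ and $E(0)=0$. The function $P^2|h'(u)|$ is dominated by a multiple of $\max(1,|P|^{2\kappa-2})$, which is integrable. So $\frac12\le B\le2$ if $\delta$ is small. Reduction of order gives
\begin{equation}\label{I}
\partial_eX=BI,\qquad\partial_eu=EI+\frac1B,\qquad I(P)=\int_0^P\frac{h'(u)}{B^2}\,dP .
\end{equation}
The bound $|I|\le C\int_0^\delta(e+P^2)^{\kappa-2}dP$ is integrable in $e$. Hence the solution extends continuously to $e=0$, where it represents a function $\rho$ with one isolated zero. By dominated convergence, $B$ and $E$ also extend. On the sections $P=\pm\delta$, formula \eqref{I} gives $du=(E\,dX+de)/B$. Thus $(X,e)$ are $C^1$ coordinates on a one-sided neighborhood in each section, up to $e=0$, with the same orientation as $(X,u)$.

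Every positive solution that is small enough at $\theta_*$ is of this form, with $(X_0,e)$ small. To see this, follow $y$ in the direction in which it decreases, from a value $y_1$ to a value $y_2$. Along the way $P^2\ge c\,(y^{a+1}-y_2^{a+1})$. So the descent ends, at $P=0$, within a $\xi$-distance $Cy_1^{(1-a)/2}$.

The solutions in $\Omega$ are bounded in $C^1$, by \eqref{const} and $\rho''\ge-\rho$. Hence they have uniform limits outside $\Omega$. Each such limit has zeros, and by the above these are isolated. Choose a limit $\rho_*$ with the least number $m$ of zeros in a period, say $\theta_1<\dots<\theta_m$.

Consider the solutions in $\Omega$ whose parameters $(X_0,e)$ at $\theta_j$ lie in a small half-disc $e>0$ centered at $(0,0)$. They are uniformly close to $\rho_*$. Any limit of them has at most one zero near each $\theta_i$ and no others. By minimality it has either $m$ zeros or none. So these parameters form a non-empty open and closed subset of the half-disc, hence all of it. Also, if $e\to0$ at one zero, then $e\to0$ at all of them.

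Let $\mathcal R_j$ be the analytic transition map along $\rho_*$ from the section $P=\delta$ at $\theta_j$ to the section $P=-\delta$ at $\theta_{j+1}$. We have shown that it preserves $\{e>0\}$ and $\{e=0\}$. It also preserves orientation. So, in the coordinates $(X,e)$, its differential on $e=0$ is triangular with positive diagonal. By periodicity, the composition of the $m$ maps $\Gamma_-^{-1}\mathcal R_j\Gamma_+$ is the identity. We now show that this is impossible.

\emph{Case $\kappa\le\frac32$.} As $e\to0$, both $I(\delta)$ and $-I(-\delta)$ tend to infinity with the sign of $\kappa-1$, uniformly in $X_0$. Follow the points $(0,e)$ and $(0,0)$ through the $3m$ maps. The second coordinate of the first point stays comparable to $e$. Let $d$ be the difference of the first coordinates, multiplied by the sign of $\kappa-1$. Each map multiplies $d$ by a factor between two positive constants and adds a term. For $\mathcal R_j$ this term is $O(e)$. For $\Gamma_+$ and $\Gamma_-^{-1}$ it is positive and its ratio to $e$ tends to infinity, by \eqref{I}. So $d>0$ at the end, a contradiction.

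\emph{Case $\kappa>\frac32$.} Let $l\ge2$ be the least integer with $l\ge\kappa-\frac12$. The integrals $\int|h^{(i)}(u)|\,dP$ are bounded for $i<l$. By the variational equations, $\Gamma_\pm$ and their inverses have bounded derivatives up to order $l-1$, and their first derivatives extend continuously to $e=0$.

Since $\kappa$ is not an integer, $h^{(l)}$ is a non-zero multiple of $u^{\kappa-1-l}$. Put $\Lambda_\pm=\int_0^{\pm\delta}h^{(l)}(u)\,dP$. Then $\Lambda_+$ and $-\Lambda_-$ tend to infinity with the same sign, and the integrals concentrate at $P=0$. Variation of constants in the $l$-th variational equation of \eqref{pass} gives, for bounded vectors $\mathbf v$,
\[
D^l\Gamma_\pm(\mathbf v,\dots,\mathbf v)=\Lambda_\pm\big(de(\mathbf v)^l\,D\Gamma_\pm\,\partial_{X_0}+o(1)\big).
\]
The same formula holds for $D^l(\Gamma_-^{-1})$ evaluated on $D\Gamma_-\mathbf v$, with right side $-\Lambda_-\big(de(\mathbf v)^l\partial_{X_0}+o(1)\big)$. Now differentiate the composition $l$ times with respect to $e$ at $(0,e)$. The differentials of $\Gamma_-^{-1}\mathcal R_j\Gamma_+$ tend to triangular matrices with positive diagonal. By the chain rule, the first component of the result is a bounded quantity plus $2m$ terms that tend to infinity with the same sign. It should be zero, again a contradiction.

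\begin{claim}
We have $\kappa=1$, that is, $a=0$.
\end{claim}

Suppose $\kappa\ge2$. With $\rho=w^\kappa$, $P=\rho'$ and a new time $\sigma$, equation \eqref{hom} becomes
\[
w_\sigma=P,\qquad P_\sigma=\kappa\big(f(\theta)-w^{2\kappa-1}\big),\qquad\theta_\sigma=\kappa w^{\kappa-1}.
\]
This is an analytic vector field without zeros on all of $\R^2\times\R/2\pi\Z$. It is complete, because $(P^2+w^{2\kappa})^{1/2}$ has bounded derivative. Let $\mathcal Z$ be the set of points having a neighborhood filled with periodic points, with an analytic period function for which
\begin{equation}\label{two}
\kappa\oint w^{\kappa-1}d\sigma=2\pi N,\qquad\kappa\oint fw^\kappa d\sigma=c_0 .
\end{equation}
This set is open and invariant, and it is non-empty by \eqref{const}.

One of the exponents $\kappa-1$, $\kappa$ is even; call it $2r\geq 2$. The integral of $w^{2r}$ over a time interval of length one has a positive lower bound, valid for all solutions. For bounded data this follows by compactness, since $w\not\equiv0$. For large data, $|P|$ is large and almost constant while $|w|\le2$, so $|w|\ge1$ for a fixed fraction of the time. By \eqref{two}, the periods on $\mathcal Z$ are therefore bounded.

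Consequently a limit point of $\mathcal Z$ is periodic. Its local return map is analytic and equals the identity on an open set, so it is the identity. The identities \eqref{two} persist by analyticity. Thus $\mathcal Z$ is closed, and it is the whole space.

If $\kappa$ is even, start at $(w,P)=(M,0)$ with $M$ large. At the minimum of $w$ we have $w^{2\kappa-1}\le\max f$, and $|P|\le M^\kappa+C$ along the orbit. So $w\ge M/2$ for a time at least $cM^{1-\kappa}$ in each period. This gives $c_0\ge cM$, which is absurd.

If $\kappa$ is odd, then $\theta$ is increasing, and $\rho=w^\kappa$ satisfies $d\rho=P\,d\theta$ and $dP=-\rho\,d\theta+\kappa f\,d\sigma$. Choose $\ell=\cos(\theta-\theta_0)$ with $\int_0^{2\pi}f\ell^{1/\kappa}d\theta=0$. This is possible because the integral changes sign under $\theta_0\mapsto\theta_0+\pi$. Give $\rho$ the same initial data as $M\ell$. Since the periods are bounded, $\rho-M\ell$ is bounded independently of $M$. So $\rho^{1/\kappa}-(M\ell)^{1/\kappa}$ tends to zero boundedly almost everywhere as $M\to\infty$. Then $c_0=\oint f\rho^{1/\kappa}d\theta\to0$, contradicting $c_0>0$.

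\begin{claim}
If $a=0$, then (a) holds.
\end{claim}

The equation $\rho''+\rho=f$ has a periodic solution, so $\int_0^{2\pi}fe^{i\theta}d\theta=0$. All its solutions are then $2\pi$-periodic, and $\Omega$ is the convex set of the positive ones. Suppose that $\psi=f+r^jf_j(\theta)+O(r^{j+1})$ in our plane, with $j\ge1$. Periodic solutions of \eqref{scaled} satisfy $\oint\psi(s/\rho,e^{i\theta})e^{i\theta}d\theta=0$. Dividing by $s^j$ and using Claim~\ref{c1}, we obtain
\[
\int_0^{2\pi}f_j(\theta)\,\rho^{-j}e^{i\theta}\,d\theta=0\qquad\text{for all }\rho\in\Omega .
\]
Given $\theta_0$, the solution $\rho_0(\theta)=\int_{\theta_0}^\theta\sin(\theta-\vartheta)f(\vartheta)\,d\vartheta$ has a double zero at $\theta_0$ and is positive for $0<|\theta-\theta_0|\le\pi$. By convexity it is a limit of elements $\rho$ of $\Omega$. Along these, the measures $\rho^{-j}d\theta$, normalized to have mass one, converge to the Dirac mass at $\theta_0$. Hence $f_j(\theta_0)=0$. By induction on $j$ and analyticity, $\psi$ does not depend on $r$. The plane was arbitrary, so (a) holds and Theorem~\ref{main} is proved.\qed

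\begin{thebibliography}{99}

\bibitem{Albouy} A.~Albouy, \emph{Lectures on the two-body problem}, Classical and Celestial Mechanics (Recife, 1993/1999), Princeton University Press (2002) 63--116.

\bibitem{AlbProj} A.~Albouy, \emph{Projective dynamics and classical gravitation}, arXiv:math-ph/0501026.

\bibitem{AS} A.~Albouy, T.J.~Stuchi, \emph{Generalizing the classical fixed-centres problem in a non-Hamiltonian way}, J. Phys. A {\bf 37} (2004) 9109--9123.

\bibitem{AZ} A.~Albouy, L.~Zhao, \emph{Darboux inversions of the Kepler problem}, arXiv:2201.00808.

\bibitem{Bertrand} J.~Bertrand, \emph{Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe}, C. R. Acad. Sci. {\bf 77} (1873) 849--853.

\bibitem{Darboux} G.~Darboux, \emph{Recherche de la loi que doit suivre une force centrale pour que la trajectoire qu'elle d\'etermine soit toujours une conique}, C. R. Acad. Sci. {\bf 84} (1877) 760--762, 936--938.

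\bibitem{FS} A.~Fonda, A.~Sfecci, \emph{An extension of Bertrand's Theorem}, preprint (2026).

\bibitem{Gonera} C.~Gonera, J.~Gonera, J.~de Lucas, W.~Szczesek, B.~Zawora, \emph{More on superintegrable models on spaces of constant curvature}, arXiv:2207.08935.

\bibitem{Halphen} G.-H.~Halphen, \emph{Sur les lois de Kepler}, C. R. Acad. Sci. {\bf 84} (1877) 939--941.

\bibitem{HN} P.~Hartman, L.~Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. {\bf 81} (1959) 901--920.

\bibitem{Montgomery} D.~Montgomery, \emph{Pointwise periodic homeomorphisms}, Amer. J. Math. {\bf 59} (1937) 118--120.

\bibitem{OP} E.~Onofri, M.~Pauri, \emph{Search for periodic Hamiltonian flows: a generalized Bertrand's theorem}, J. Math. Phys. {\bf 19} (1978) 1850--1858.

\bibitem{OR} R.~Ortega, D.~Rojas, \emph{A proof of Bertrand's theorem using the theory of isochronous potentials}, arXiv:1801.03081.

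\bibitem{Urabe61} M.~Urabe, \emph{Potential forces which yield periodic motions of a fixed period}, J. Math. Mech. {\bf 10} (1961) 569--578.

\bibitem{Urabe62} M.~Urabe, \emph{The potential force yielding a periodic motion whose period is an arbitrary continuous function of the amplitude of the velocity}, Arch. Rational Mech. Anal. {\bf 11} (1962) 27--33.

\bibitem{ZKF} O.A.~Zagryadskii, E.A.~Kudryavtseva, D.A.~Fedoseev, \emph{A generalization of Bertrand's theorem to surfaces of revolution}, Sb. Math. {\bf 203} (2012) 1112--1150.

\bibitem{Zampieri} G.~Zampieri, \emph{Liapunov stability for some central forces}, J. Differential Equations {\bf 74} (1988) 254--265.

\bibitem{ZB} G.~Zampieri, A.~Barone-Netto, \emph{Attractive central forces may yield Liapunov instability}, in Dynamical Systems and Partial Differential Equations, Caracas (1986).

\end{thebibliography}
\end{document}
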